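\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\ani}{\mathrm{ani}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Isom}{\mathsf{Isom}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{rmk}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
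\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title{Central twists and stable cohomology of Hitchin fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Groechenig, Li, Wyss and Ziegler proved that twisting by a central gerbe does not change the stabilised point-count of an anisotropic Hitchin fibre. We give a short proof in which no points are counted. The twisted and the untwisted fibre become isomorphic over the algebraic closure. The induced map on stable cohomology is independent of choices, and therefore commutes with Frobenius. Beyond the definitions and the formalism of \'etale cohomology, the only input is Tsen's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite field $k$, a geometrically connected smooth projective $k$-curve $X$, a line bundle $D$ on $X$, and a quasi-split reductive group scheme $H\to X$ with centre $Z$. As in \cite{GLWZ}, the characteristic of $k$ is assumed to exceed twice the Coxeter number of $H$.

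To a $Z$-gerbe $\beta$ on $X$, Groechenig, Li, Wyss and Ziegler \cite{GLWZ} attach a stack $\Mb_H^\beta$ of $\beta$-twisted Higgs bundles, with rigidification $\Mc_H^\beta$. It is fibred over the usual Hitchin base, and the usual Prym stack acts on it. Such stacks, for coendoscopic groups $H$, make up the twisted inertia stack of a Hitchin system \cite[Theorem 1.1]{GLWZ}; that description is neither used nor reproved here. Because of it, the $p$-adic proof \cite{GWZ} of Ng\^o's geometric stabilisation theorem \cite{Ng10} depends on the following comparison, which is the main result of \cite{GLWZ} (Theorems 1.2 and 3.1 there).

\begin{theorem}[Corollary \ref{cor:count}]\label{intro:count}
For every $Z$-gerbe $\beta$ on $X$ and every $a\in\widetilde{\A}^{\ani}_H(k)$,
\[
\#^{\stab}\widetilde{\Mb}^\beta_{H,a}(k)=\#^{\stab}\widetilde{\Mb}_{H,a}(k)
\qquad\text{and}\qquad
\#^{\stab}\widetilde{\Mc}^\beta_{H,a}(k)=\#^{\stab}\widetilde{\Mc}_{H,a}(k).
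\]
\end{theorem}

By definition, $\#^{\stab}$ is the alternating trace of Frobenius on the stable cohomology, the part fixed by the Prym. We compare these cohomology groups directly.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:coh}
In each degree, the stable cohomology groups of $\widetilde{\Mb}^\beta_{H,a}$ and $\widetilde{\Mb}_{H,a}$ are canonically isomorphic as $\Gal(\bar k/k)$-modules. The same holds for the rigidified fibres.
\end{theorem}

The proof runs as follows. Over $\bar k$ there is a $\beta$-twisted torsor $L$ under the regular centraliser, and translation by $L$ identifies the two fibres. Two choices of $L$ differ by a point of the Prym, so they induce the same map on stable cohomology. Since the Galois group permutes the choices, it commutes with this map.

Two proofs of Theorem \ref{intro:count} are given in \cite{GLWZ}. One uses $p$-adic integration. The other combines Ng\^o's product formula, a study of the gerbe on formal discs, and a trace formula for the quotient by the Prym. An abstract isomorphism of stable cohomology is then deduced from the point-counts by purity, Chebotarev density and the decomposition theorem \cite[Corollary 3.3]{GLWZ}.

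The closest argument to ours is that of Gratien and Pig\'e \cite[\S 6.3]{GP}, who treat the more general truncated Hitchin fibres. As summarised in \cite[\S 1.4.2]{GP}, they choose a neutralisation over $\bar k$ and measure its failure to be rational by a class $\tau_a$. The point-counts of the twisted forms of the two fibres then match up to translation by $\tau_a$, and one concludes by writing the stabilised count as an average over these forms. For anisotropic fibres this averaging formula is \cite[Lemma 6.6]{GWZ}; it involves the trace formula for stacks, Lang's theorem and the homotopy lemma. Our proof needs no class $\tau_a$, no auxiliary forms and no averaging formula, and so uses none of these three results.

\begin{rmk}
The first step of our proof is not new. The fact that $\beta$ becomes neutral over $\bar k$ after pushing out to the regular centraliser, and the resulting untwisting, appear inside the proof of the product formula \cite[Proposition 3.7]{GLWZ}. For $\mathrm{GL}_n$ the model is the classical change of degree by a line bundle on the spectral curve, as in \cite[\S 1.3.2]{dCHM}. Our contribution is to observe that this step already implies both theorems. The reasoning is the familiar one that identifies the cohomology of an abelian variety with that of a torsor under it.
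\end{rmk}

\section{Higgs bundles on a gerbe}

\subsection{Definitions}

Let $\chi\colon\hf_D\to\cf_D$ be the Chevalley map, where $\hf_D=\mathrm{Lie}(H)\otimes D$. The stacks with a tilde are obtained by base change along $\widetilde{\A}^{\ani}_H\to\A_H$. Their fibres therefore depend only on the image of $a$ in $\A_H(k)$, which is a section $a\colon X\to\cf_D$. Since $\A^{\ani}_H\subset\A_H^\heartsuit$, this section is generically regular semisimple. We fix $a$ and $\beta$, and drop the tilde and the subscript $H$.

Put $\hf_a=\chi^{-1}(a)$. By a \emph{Higgs bundle} on an $X$-scheme we always mean one with characteristic $a$: a right $H$-torsor $E$ with an $X$-morphism $\theta\colon E\to\hf_a$ such that $\theta(eh)=\Ad(h)^{-1}\theta(e)$. Our assumption on the characteristic of $k$ makes $Z$ smooth, so $\beta$ has sections \'etale locally.

Let $V$ be an $X$-scheme and put $\beta_V=\beta\times_XV$. A torsor $E$ on the stack $\beta_V$ consists of a torsor $E_b$ on $V'$ for each $V'\to V$ and each $b\in\beta(V')$, functorially in $b$ and compatibly with base change. The same goes for Higgs bundles. In particular $\Aut(b)=Z(V')$ acts on $E_b$.

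\begin{definition}
Let $G$ be a group scheme over $X$ with a central homomorphism $Z\to G$, and let $n\in\mathbb{Z}$. A $G$-torsor $E$ on $\beta_V$ has \emph{weight $n$} if, for all $b$, every $z\in\Aut(b)$ acts on $E_b$ by $e\mapsto ez^n$. A Higgs bundle on $\beta_V$ has weight $n$ if its $H$-torsor does.
\end{definition}

Objects of weight $0$ on $\beta_V$ are the same as objects on $V$. Indeed, in weight $0$ all local isomorphisms $b\to b'$ induce the same map $E_b\to E_{b'}$, so the $E_b$ glue.

Higgs bundles of weight $1$ are the $\beta$-twisted Higgs bundles of \cite[Definitions 2.1 and 2.3]{GLWZ}. The latter consist of an $H/Z$-torsor $\bar E$ on $V$, an equivariant map $\bar E\to\hf_a$, and an isomorphism of $Z$-gerbes from $\beta_V$ to the gerbe of lifts of $\bar E$ to $H$. Given these data, take for $E_b$ the lift corresponding to $b$. Conversely, if $(E,\theta)$ has weight $1$, then $(E/Z,\theta)$ descends to $V$, and $b\mapsto E_b$ is a morphism of $Z$-gerbes to the gerbe of lifts, hence an isomorphism. (The opposite sign convention replaces $\beta$ by $\beta^{-1}$, which is harmless since $\beta$ is arbitrary.)

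Thus, for a $k$-scheme $S$,
\begin{align*}
\Mb_a(S)&=\{\text{Higgs bundles of weight $0$ on }\beta_{X\times S}\},\\
\Mb^\beta_a(S)&=\{\text{Higgs bundles of weight $1$ on }\beta_{X\times S}\}.
\end{align*}
The stacks $\Mc_a$ and $\Mc_a^\beta$ are their rigidifications along the automorphisms $e\mapsto ez$ with $z\in Z(X\times S)$.

\subsection{The action of the regular centraliser}

We recall the construction behind the Prym action \cite[Proposition 3.2]{Ng06}, \cite[Lemme 2.1.1 and \S 4.3]{Ng10}. Let $I\to\hf_D$ be the group scheme of centralisers. There is a smooth commutative affine group scheme $J\to\cf_D$, which is a torus over the regular semisimple locus, and an $H$-equivariant homomorphism $\iota\colon\chi^*J\to I$, which is an isomorphism over the regular locus. Over the regular locus the inclusion $Z\subset I$ descends to a homomorphism $Z\to J$. By density, $\iota(z)=z$ on all of $\hf_D$.

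Put $J_a=a^*J$. Its generic fibre is a torus. It acts functorially on every Higgs bundle $(E,\theta)$ by the automorphisms
\[
t*e=e\,\iota_{\theta(e)}(t),
\]
and $z*e=ez$ for $z\in Z$.

\begin{construction}\label{con:product}
For a $J_a$-torsor $L$ and a Higgs bundle $m=(E,\theta)$ on $\beta_V$, define a Higgs bundle $L\cdot m$ on $\beta_V$ by
\[
(L\cdot m)_b=\bigl(L_b\times^{J_a}E_b,\ [l,e]\mapsto\theta(e)\bigr),
\qquad\text{where }[lt,e]=[l,t*e].
\]
Write $\otimes$ for the contracted product of $J_a$-torsors. The trivial torsor acts as the identity, and there are natural isomorphisms
\begin{equation}\label{eq:assoc}
L\cdot(L'\cdot m)\cong(L\otimes L')\cdot m\cong L'\cdot(L\cdot m).
\end{equation}
\emph{Weights add under this product.} If $L$ has weight $r$ and $m$ has weight $n$, then $z\in\Aut(b)$ sends $[l,e]$ to
\[
[lz^r,ez^n]=[l,e]z^{r+n}.
\]
In the same way weights add under $\otimes$, and $L^{-1}$ has weight $-r$.
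\end{construction}

Let $\Pb_a$ and $\Pb_a^\beta$ be the $k$-stacks whose $S$-points are the $J_a$-torsors on $\beta_{X\times S}$ of weight $0$ and of weight $1$, respectively. The first is the Prym stack. A point $Q$ of $\Pb_a$ acts on both $\Mb_a$ and $\Mb_a^\beta$ by the translation $t_Q(m)=Q\cdot m$. On each $m_b$ this is Ng\^o's action, so on $\Mb_a^\beta$ it is the action of \cite[Definition 3.6]{GLWZ}. Construction \ref{con:product} also gives a morphism of $k$-stacks
\begin{equation}\label{eq:product}
\Pb_a^\beta\times_k\Mb_a\longrightarrow\Mb_a^\beta,\qquad(L,m)\longmapsto L\cdot m.
\end{equation}

\subsection{Torsors of weight one}

Write $\bar X=X_{\bar k}$. All cohomology is \'etale. We use Tsen's theorem in the following standard form \cite[II, \S\S 3.1--3.3 and I, \S 3.2]{SeGC}: if $F$ is a field of transcendence degree one over $\bar k$, then $H^i(F,\Gb_m)=0$ for $i\geq1$, and $H^i(F,N)=0$ for $i\geq3$ and every discrete Galois module $N$.

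The next lemma is known; see \cite[X, \S 7]{SeLF} for the statement over fields and \cite[Lemma 2.8]{GLWZ} for curves. We include a proof to keep the argument self-contained.

\begin{lemma}\label{lem:tsen}
We have $H^2(\bar X,J_a)=0$.
\end{lemma}

\begin{proof}
Let $T$ be a torus over a field $F$ as above, split by a finite Galois extension $F'$. The norm $\Res_{F'/F}T_{F'}\to T$ is surjective and its kernel $T'$ is a torus, because over $F'$ it is the product map $T^{[F':F]}\to T$. Its source has no higher cohomology, by Shapiro's lemma and Tsen's theorem. Hence $H^i(F,T)\cong H^{i+1}(F,T')$ for $i\geq1$. Applying this twice brings us to degree at least $3$, so $H^i(F,T)=0$ for $i\geq1$.

This applies to $J_a$ over the function field $K$ of $\bar X$. It also applies over the fraction field $K_x$ of the henselisation $\mathcal{O}_x^h$ at a closed point $x$, since $K_x$ is algebraic over $K$. As $H^2(K,J_a)=0$, any class in $H^2(\bar X,J_a)$ vanishes on some dense open subset $U$. It therefore comes from $\bigoplus_{x\notin U}H^2_x(\bar X,J_a)$. By excision and the localisation sequence \cite[III.1.25--1.28]{Mi}, and because $\mathcal{O}_x^h$ is strictly henselian,
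\[
H^2_x(\bar X,J_a)\cong H^2_x(\Spec\mathcal{O}_x^h,J_a)\cong H^1(K_x,J_a)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:exist}
The groupoid $\Pb_a^\beta(\bar k)$ is non-empty. For any two objects $L,L'$ there is a $Q\in\Pb_a(\bar k)$ with $L'\cong L\otimes Q$.
\end{proposition}

\begin{proof}
For the second claim take $Q=L^{-1}\otimes L'$, which has weight $0$.

For the first, consider the stack on the \'etale site of $\bar X$ which sends $V$ to the groupoid of $J_a$-torsors of weight $1$ on $\beta_V$. It has objects locally: a section $b_0\in\beta(V)$ gives the object $b\mapsto\Isom(b_0,b)\times^ZJ_a$. The sheaf of isomorphisms between two objects $L,L'$ is the $J_a$-torsor $L^{-1}\otimes L'$ on $V$, which is \'etale locally trivial because $J_a$ is smooth. So this stack is a $J_a$-gerbe. Such gerbes are classified by $H^2(\bar X,J_a)$ \cite[IV.3.4]{Gi}, and Lemma \ref{lem:tsen} provides a global object.
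\end{proof}

\section{Comparing stable cohomology}

Let $Y$ be one of $\Mb_a$, $\Mb_a^\beta$, $\Mc_a$, $\Mc_a^\beta$, and let $\ell$ be a prime invertible in $k$. We write $H^n_c(Y)=H^n_c(Y_{\bar k},\overline{\mathbb{Q}}_\ell)$, and $\Fr\in\Gal(\bar k/k)$ for the geometric Frobenius. Following \cite[\S 1]{GWZ} and \cite[\S 3.2]{GLWZ}, the stable cohomology and the stabilised point-count are
\begin{align*}
H^n_c(Y)^{\stab}&=\{v\in H^n_c(Y)\ :\ t_Q^*v=v\text{ for all }Q\in\Pb_a(\bar k)\},\\
\#^{\stab}Y(k)&=\sum_n(-1)^n\Tr\bigl(\Fr,H^n_c(Y)^{\stab}\bigr).
\end{align*}
Those references speak of invariants under $\pi_0(\Pb_a)$. This is the same subspace, since the action of $\pi_0(\Pb_a)$ is induced by the translations $t_Q$.

\begin{theorem}\label{thm:main}
For every $n$ there are canonical $\Gal(\bar k/k)$-equivariant isomorphisms
\[
H^n_c(\Mb_a^\beta)^{\stab}\cong H^n_c(\Mb_a)^{\stab}
\qquad\text{and}\qquad
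H^n_c(\Mc_a^\beta)^{\stab}\cong H^n_c(\Mc_a)^{\stab}.
\]
\end{theorem}

\begin{corollary}\label{cor:count}
We have $\#^{\stab}\Mb_a^\beta(k)=\#^{\stab}\Mb_a(k)$ and $\#^{\stab}\Mc_a^\beta(k)=\#^{\stab}\Mc_a(k)$.
\end{corollary}

\begin{proof}
Take the alternating sum of the traces of $\Fr$ in Theorem \ref{thm:main}.
\end{proof}

\subsection{Proof via translation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:exist} we may choose $L\in\Pb_a^\beta(\bar k)$. Since weights add,
\[
\phi_L\colon\Mb_{a,\bar k}\longrightarrow\Mb^\beta_{a,\bar k},\qquad m\longmapsto L\cdot m,
\]
is an isomorphism of stacks, with inverse $m\mapsto L^{-1}\cdot m$. For $Q\in\Pb_a(\bar k)$, formula \eqref{eq:assoc} gives the following identities of maps $H^n_c(\Mb_a^\beta)\to H^n_c(\Mb_a)$:
\begin{equation}\label{eq:choice}
t_Q^*\circ\phi_L^*=\phi_{L\otimes Q}^*=\phi_L^*\circ t_Q^*.
\end{equation}
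Comparing the outer terms, we see that $\phi_L^*$ restricts to an isomorphism
\[
\Phi\colon H^n_c(\Mb_a^\beta)^{\stab}\longrightarrow H^n_c(\Mb_a)^{\stab}.
\]
By the second equality, $\phi^*_{L\otimes Q}$ has the same restriction. Every object of $\Pb_a^\beta(\bar k)$ is isomorphic to some $L\otimes Q$, so $\Phi$ does not depend on $L$.

Now let $\sigma\in\Gal(\bar k/k)$. The morphism \eqref{eq:product} is defined over $k$, so the conjugate of $\phi_L$ by $\sigma$ is $\phi_{\sigma(L)}$. On cohomology this reads
\begin{equation}\label{eq:galois}
\sigma\circ\phi_L^*=\phi_{\sigma(L)}^*\circ\sigma.
\end{equation}
The stable subspaces are preserved by $\sigma$, since the Prym action is defined over $k$. Both $\phi_L^*$ and $\phi^*_{\sigma(L)}$ restrict to $\Phi$, and hence $\sigma\circ\Phi=\Phi\circ\sigma$.

Finally, Construction \ref{con:product} carries the automorphism $z\in Z(X\times S)$ of $m$ to the automorphism $z$ of $L\cdot m$, because $[l,ez]=[l,e]z$. So all the products above, together with \eqref{eq:assoc}, descend to the rigidifications. The same argument therefore applies to $\Mc_a$ and $\Mc_a^\beta$.
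\end{proof}

\begin{rmk}
The isomorphism $\phi_L$ is defined on the whole fibre, not only on its regular locus. This is compatible with the example in \cite[Remark 3.4]{GLWZ}: the singularities which distinguish the twisted from the untwisted moduli stack there lie outside the anisotropic locus.
\end{rmk}

\begin{rmk}
The proof also shows what happens on the other isotypic parts. Write $\Fr(L)\cong L\otimes Q_0$; the torsor $Q_0$ plays the role of the rationality defect in \cite{GP}. Let $\kappa$ be a Frobenius-invariant character of $\pi_0(\Pb_{a,\bar k})$. Denote by $\#^\kappa$ the alternating trace of $\Fr$ on the subspace where each $t_Q^*$ acts by $\kappa(Q)$. On that subspace, \eqref{eq:choice} and \eqref{eq:galois} give $\Fr\circ\phi_L^*=\kappa(Q_0)\,\phi_L^*\circ\Fr$. Therefore
\[
\#^\kappa\Mb_a(k)=\kappa(Q_0)\,\#^\kappa\Mb_a^\beta(k).
\]
\end{rmk}

\end{document}
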